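\documentclass[12pt]{article}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\ATR}{\mathsf{ATR}}
\newcommand{\ATRo}{\mathbf{ATR}_0}
\newcommand{\ATRhat}{\widehat{\mathsf{ATR}_2}}
\newcommand{\ATRcut}{\mathsf{ATR}_2^{\mathrm{cut}}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\MFP}{\mathsf{MFP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\Bor}{\mathrm{Borel}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\rfn}{\mathrm{rfn}}
\newcommand{\KB}{\mathrm{KB}}
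\newcommand{\otp}{\mathrm{otp}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.92\linewidth}
#1\par\smallskip\textsf{Input}\quad #2\par\smallskip\textsf{Output}\quad #3
\end{minipage}}\end{center}}

\title{Fixed points are one jump above\\ arithmetical transfinite recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suzuki and Yokoyama proved that the problem $\FP(\Sigma^0_2)$ of finding a fixed point of a positive $\Sigma^0_2$ operator on the Cantor space is not Weihrauch reducible to $\ATR_2$.
We determine its Weihrauch degree: it is $\Lim\ast\ATR_2$, one application of $\ATR_2$ followed by one Turing jump.
The degree is unchanged if all monotone Borel operators are admitted.
We deduce that $\FP(\Sigma^0_2)$ is not reducible to the parallelization of $\ATR_2$, even non-uniformly and even if the inputs for $\ATR_2$ may be chosen hyperarithmetically.
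We also show that the finite parallel products of $\ATR_2$ are strictly increasing, and that the $\omega$-model reflection of a problem with an arithmetical output condition is never reducible to that problem.
These results answer all four questions posed by Suzuki and Yokoyama.
\end{abstract}

\section{Introduction}

In this paper, we locate the fixed point theorem for monotone operators on $\mathcal{P}(\omega)$ in the Weihrauch lattice.

In reverse mathematics, the strength of this theorem is well understood.
Avigad \cite{Avigad} showed that the existence of fixed points for positive arithmetical operators is equivalent to $\ATRo$, and B\"artschi \cite{Bartschi} extended this to monotone $\Delta^1_1$ operators.
In the Weihrauch lattice, statements equivalent to $\ATRo$ fall into many different degrees \cite{KMP}.
A basic one is Goh's problem $\ATR_2$ \cite{Goh}, which asks for either a jump hierarchy on a given linear order or a descending sequence through it.

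Suzuki and Yokoyama \cite{SY} introduced the problem $\FP(\Sigma^0_k)$ of finding a fixed point of a positive $\Sigma^0_k$ operator, and proved that
\[
\ATR_2<_W\FP(\Sigma^0_2)
\]
\cite[Theorems 3.6 and 3.10]{SY}.
The reason for their separation is that $\FP(\Sigma^0_2)$ is parallelizable, whereas $\ATR_2\times\ATR_2\not\leq_W\ATR_2$.
This leaves open whether two parallel applications of $\ATR_2$ already produce a fixed point.
Their upper bound for $\FP(\Sigma^0_k)$ is the $\omega$-model reflection $\ATR_2^{\rfn}$, which outputs a whole $\omega$-model of $\ATRo$.
They asked the following \cite[Section 8]{SY}.
\begin{enumerate}
\item[(Q1)] Does $\FP(\Sigma^0_2)$ reduce to $\ATR_2$ arithmetically?
\item[(Q2)] How do the problems $\FP(\Sigma^0_k)$ compare as $k$ varies?
\item[(Q3)] How do the parallel products $(\ATR_2)^n$ compare as $n$ varies?
\item[(Q4)] Can a problem with a $\Pi^1_1$ domain and an arithmetical output condition be equivalent to its own $\omega$-model reflection?
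\end{enumerate}
Later work \cite{Suzuki,SY2} has refined the part of \cite{SY} on leftmost path principles. As far as we know, these four questions have remained open.

Our main result (Theorem \ref{main}) is that, for every $k\geq2$,
\[
\FP(\Sigma^0_k)\equiv_W\MFP(\Bor)\equiv_W\Lim\ast\ATR_2\equiv_W\Lim\ast\ATRhat .
\]
Here $\MFP(\Bor)$ is the fixed point problem for monotone Borel operators, $\ATRhat$ is the parallelization of $\ATR_2$, and $\Lim\ast\P$ is $\P$ followed by one Turing jump.
This answers (Q1) and (Q2).
We then prove (Corollary \ref{chain}) that
\[
\ATR_2<_W(\ATR_2)^2<_W(\ATR_2)^3<_W\cdots<_W\ATRhat<_W\FP(\Sigma^0_2),
\]
which answers (Q3).
The last separation holds in a strong form (Theorem \ref{separation}).
There is one computable input for $\FP(\Sigma^0_2)$ such that every hyperarithmetical input for $\ATRhat$ has an output which computes none of its fixed points.
Finally, the answer to (Q4) is negative (Theorem \ref{reflection}).

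Several ideas come from earlier work.
Simulating a transfinite recursion by a positive operator, and obtaining a fixed point by cutting a pseudo-hierarchy, are both due to Avigad \cite{Avigad}.
The self-referential linear order in Theorem \ref{PH to cut} is a variant of the one with which Goh \cite[Theorem 9.27]{Goh} reduced K\"onig's duality theorem arithmetically to $\ATR_2$. For (Q1) alone, it is essentially enough to combine these two arguments.
The main new point is that a fixed point controls the \emph{jump} of an output of $\ATR_2$, and even of $\ATRhat$.
This gives the exact degree, and it allows us to derive the separation from Steel's theorem on descending sequences of Turing degrees \cite{Steel}.

\subsection*{Structure of this paper}

Section 2 fixes the definitions and lists the classical results that we use.
In Section 3, we reduce $\Lim\ast\ATR_2$ to $\FP(\Sigma^0_2)$.
In Section 4, we introduce a problem which asks for a pseudo-hierarchy together with a cut, and use it to complete the proof of the main result.
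Section 5 contains the separations for parallel products, and Section 6 treats $\omega$-model reflection.
Section 7 lists two further questions.

\section{Preliminaries}

\subsection{Linear orders and trees}

Functions, tuples and sequences of sets are coded by subsets of $\omega$ in the usual way.
We write $f[n]$ for the initial segment of $f$ of length $n$. For a set $X$, $X[n]$ refers to its characteristic function.
The $e$-th Turing functional is $\Phi_e$, and $X^{(\omega)}=\langle X^{(n)}\rangle_n$.

The field of a linear order $L\subseteq\omega^2$ is denoted by $|L|$.
Descending sequences are strictly descending, and they are infinite unless we call them finite.
The order $K\cdot L$ is obtained by replacing each point of $L$ with a copy of $K$. Its elements are the pairs $(a,c)\in|L|\times|K|$, ordered lexicographically.

\begin{definition}
A \emph{cut} of a linear order $L$ is a nonempty upward closed set $U\subseteq|L|$ with no least element.
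\end{definition}

For a tree $T\subseteq\omega^{<\omega}$, $\KB(T)$ is the Kleene--Brouwer order on $T$. Thus $\sigma\leq_{\KB}\tau$ if $\sigma$ extends $\tau$, or if $\sigma(j)<\tau(j)$ at the first place $j$ where they differ.
A descending sequence of $\KB(T)$ yields a path of $T$ by taking a limit. For cuts, no limit is needed.

\begin{lemma}\label{cuts and paths}
Uniformly relative to a tree $T$, every path of $T$ computes a cut of $\KB(T)$, and every cut of $\KB(T)$ computes a path of $T$.
\end{lemma}
\begin{proof}
If $p$ is a path, then $\{\sigma\in T:p[|\sigma|]\leq_{\KB}\sigma\}$ is the upward closure of the descending sequence $\langle p[n]\rangle_n$. Hence it is a cut.

Let $U$ be a cut. We construct $\sigma_n\in U$ of length $n$ such that every element of $U$ below $\sigma_n$ extends $\sigma_n$.
Let $\sigma_0$ be the root, which is the greatest element of $\KB(T)$.
Given $\sigma_n$, some $\tau\in U$ is strictly below it. Then $\tau$ properly extends $\sigma_n$, and $\tau[n+1]\in U$.
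So we can let $\sigma_{n+1}$ be the leftmost child of $\sigma_n$ in $U$.
If $\tau\in U$ is below $\sigma_{n+1}$, then $\tau[n+1]$ is a child of $\sigma_n$ in $U$ which is not to the right of $\sigma_{n+1}$. Hence $\tau$ extends $\sigma_{n+1}$.
The union of the $\sigma_n$ is a path.
\end{proof}

\begin{definition}
Let $L$ be a linear order and $A$ be a set. For $Y\subseteq|L|\times\omega$, put $Y_a=\{n:(a,n)\in Y\}$ and $Y_{<a}=\{(b,n)\in Y:b<_La\}$.
We call $Y$ a \emph{jump hierarchy} of $(L,A)$ if $Y_a=A$ when $a$ is the least element of $L$, and $Y_a=(Y_{<a})'$ for all other $a\in|L|$.
For an arithmetical formula $\theta$, we call $Y$ a \emph{$\theta$-hierarchy} of $(L,A)$ if $Y_a=\{n:\theta(n,a,Y_{<a},A)\}$ for all $a\in|L|$.
\end{definition}

\subsection{Weihrauch degrees}

A \emph{problem} $\P$ assigns a nonempty class $\P(X)\subseteq\mathcal{P}(\omega)$ of outputs to each of its inputs $X\subseteq\omega$.

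\begin{definition}[Reductions]
We write $\P\leq_W\Q$ if there are Turing functionals $\Phi,\Psi$ such that, for each input $X$ for $\P$, $\Phi(X)$ is an input for $\Q$ and $\Psi(X,Y)\in\P(X)$ for all $Y\in\Q(\Phi(X))$.
Allowing arithmetically definable $\Phi,\Psi$ gives the relation $\leq^a_W$.
We write $\P\leq_c\Q$ if each input $X$ for $\P$ computes an input $\widetilde X$ for $\Q$ such that $X\oplus Y$ computes an element of $\P(X)$ for all $Y\in\Q(\widetilde X)$.
\end{definition}

The problem $\P^n$ takes $n$ inputs for $\P$ and returns an output for each. The parallelization $\widehat{\P}$ does the same for an infinite sequence of inputs.
We use the following representative of the compositional product of $\Lim$ and $\P$ (see \cite{BGP} for the general notion).
\problem{$\Lim\ast\P$}{An input $X$ for $\P$ and a set $B$.}{$(B\oplus X\oplus Y)'$ for some $Y\in\P(X)$.}
Clearly $\P\leq_W\Lim\ast\P\leq^a_W\P$.

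\begin{definition}
The problem $\ATR_2$ and its variant $\ATRcut$ are as follows.
As in \cite{Goh}, an output comes with a bit which tells which alternative it realizes.
\problem{$\ATR_2$}{A linear order $L$ and a set $A$.}{Either a jump hierarchy of $(L,A)$ or a descending sequence of $L$.}
\problem{$\ATRcut$}{A linear order $L$ and a set $A$.}{Either a jump hierarchy of $(L,A)$ or a cut of $L$.}
\end{definition}

The upward closure of a descending sequence $f$ is computably enumerable in $L\oplus f$. Therefore
\begin{equation}\label{cut to lim}
\ATRcut\leq_W\Lim\ast\ATR_2 .
\end{equation}

\subsection{Monotone operators}

An operator $\Gamma:\mathcal{P}(\omega)\to\mathcal{P}(\omega)$ is \emph{monotone} if $X\subseteq Y$ implies $\Gamma(X)\subseteq\Gamma(Y)$.
An arithmetical formula in negation normal form is \emph{$X$-positive} if no literal $t\notin X$ occurs in it. Such a formula $\varphi(n,X,A)$ defines a monotone operator $X\mapsto\{n:\varphi(n,X,A)\}$.

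\begin{definition}
A \emph{Borel code} is a well-founded tree $B\subseteq\omega^{<\omega}$ which contains all sequences of length $1$, together with a label for each nonempty node. A label is $\bigwedge$, $\bigvee$, or a literal $m\in X$ or $m\notin X$ with $m\in\omega$.
A set $X$ gives each nonempty node a truth value. This is the value of its literal, or the conjunction or disjunction of the values of its children, according to the label.
The coded operator sends $X$ to the set of all $n$ such that $\langle n\rangle$ is true.
\end{definition}

\begin{definition}
Let $k\geq1$. Each of the following problems asks for a fixed point of the operator given by its input.
\begin{itemize}
\item $\FP(\Sigma^0_k)$: the input is a set $A$ and an $X$-positive $\Sigma^0_k$ formula $\varphi(n,X,A)$.
\item $\MFP(\Sigma^0_k)$: the input is a set $A$ and a $\Sigma^0_k$ formula $\varphi(n,X,A)$ which defines a monotone operator.
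\item $\MFP(\Bor)$: the input is a Borel code of a monotone operator.
\end{itemize}
\end{definition}

From an arithmetical formula and its parameter we can compute a Borel code. We read quantifiers as infinite conjunctions and disjunctions, and read literals without $X$ as empty conjunctions or disjunctions. Thus, for $k\geq2$,
\begin{equation}\label{trivial chain}
\FP(\Sigma^0_2)\leq_W\FP(\Sigma^0_k)\leq_W\MFP(\Sigma^0_k)\leq_W\MFP(\Bor).
\end{equation}

\subsection{Results from higher recursion theory}

For a computable well-order $W$, let $J_W$ be the unique jump hierarchy of $(W,\varnothing)$, and let $\otp(W)$ be the order type of $W$.
We use the following standard facts; see \cite[Chapters I--III]{Sacks}.
\begin{enumerate}
\item[(H1)] A set is hyperarithmetical if and only if it is $\Delta^1_1$, if and only if it is computable from some $J_W$.
\item[(H2)] If $V,W$ are computable well-orders and $\otp(V)\geq\otp(W)+\omega$, then $(J_W)'\leq_TJ_V$.
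\item[(H3)] Every hyperarithmetical set is the value of a constant operator with a computable Borel code.
\item[(H4)] (Harrison \cite{Harrison}) There is a computable linear order $L_{\mathrm H}$ which has no hyperarithmetical descending sequence and whose well-founded part has type $\omega_1^{\mathrm{CK}}$.
\end{enumerate}
By (H1) and (H2), a jump hierarchy of $(L_{\mathrm H},\varnothing)$ computes every hyperarithmetical set. So $\ATR_2(L_{\mathrm H},\varnothing)$ has no hyperarithmetical element.

\begin{theorem}[Steel \cite{Steel}]
Let $R\subseteq\mathcal{P}(\omega)^2$ be arithmetical. There is no sequence $\langle X_n\rangle_n$ such that, for all $n$, $X_{n+1}$ is the unique $Y$ with $R(X_n,Y)$ and $(X_{n+1})'\leq_TX_n$.
\end{theorem}

\begin{corollary}\label{steel}
Every nonempty arithmetical class $\mathcal{C}\subseteq\mathcal{P}(\omega)$ has a member which does not compute the jump of any member of $\mathcal{C}$.
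\end{corollary}
\begin{proof}
Suppose not. Let $R(X,Y)$ say that $Y=\Phi_d^X$ for the least pair $(d,e)$ such that $\Phi^X_d$ is a set in $\mathcal{C}$ and $\Phi^X_e=(\Phi_d^X)'$.
This relation is arithmetical. Iterating it from any member of $\mathcal{C}$ contradicts Steel's theorem.
\end{proof}

\section{Fixed points and the Turing jump}

In this section, we reduce $\Lim\ast\ATR_2$ to $\FP(\Sigma^0_2)$.
There are two observations. A fixed point can be found together with the answers to all positive questions about it. Moreover, positive questions are enough to decide the jump of a suitable descending sequence.

\begin{lemma}\label{positive theory}
The following problem is Weihrauch reducible to $\FP(\Sigma^0_2)$.
\problem{Fixed points with positive theory}{A set $A$ and an $X$-positive arithmetical formula $\varphi(n,X,A)$.}{A fixed point $F$ of the operator defined by $\varphi$, together with the set of all $X$-positive arithmetical sentences $\psi(X,A)$ such that $\psi(F,A)$ holds.}
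\end{lemma}
\begin{proof}
Identify the $X$-positive sentences, in which $X$ and $A$ are set constants, with their G\"odel numbers. We assign \emph{premises} to each of them.
The premises of $\psi_0\land\psi_1$ and $\psi_0\lor\psi_1$ are $\psi_0$ and $\psi_1$.
The premises of $\forall x\psi(x)$ and $\exists x\psi(x)$ are the instances $\psi(\overline m)$.
The only premise of $t\in X$ is $\varphi(\overline m,X,A)$, where $m$ is the value of $t$.
Other literals have no premises.

Let $R$ be the set of pairs $(v,w)$ such that $w$ is a premise of $v$.
Let $C$ consist of the conjunctions, the universal sentences, and the true literals without $X$.
Both sets are uniformly computable from the input. The formula
\[
\exists u\forall w\,\bigl[\bigl(v\in C\land((v,w)\notin R\lor w\in V)\bigr)\lor\bigl(v\notin C\land(v,u)\in R\land u\in V\bigr)\bigr]
\]
is $V$-positive and $\Sigma^0_2$. Let $V$ be a fixed point of the operator that it defines, and let $F$ be the set of $m$ such that the sentence $\varphi(\overline m,X,A)$ belongs to $V$.

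A literal belongs to $V$ exactly when it is true of $(F,A)$. By induction on sentences, the same holds for every $X$-positive sentence.
In particular, $m\in F$ if and only if $\varphi(m,F,A)$. So $V$ computes the required output.
\end{proof}

\begin{definition}
Let $L$ be a linear order, $U\subseteq|L|$ and $Z\subseteq\omega$.
Let $E(U,Z)$ be the set of pairs $(\sigma,e)$ such that $\Phi_e^{Z\oplus\tau}(e)\conv$ for some finite descending sequence $\tau$ of elements of $U$ which properly extends $\sigma$.
\end{definition}

The next lemma is the usual forcing of the jump by finite extensions.

\begin{lemma}\label{forcing}
Suppose that $U\subseteq|L|$ is nonempty and has no least element.
From $L$, $U$, $Z$ and $E(U,Z)$, we can uniformly compute a descending sequence $f$ of $L$ together with $(Z\oplus f)'$.
\end{lemma}
\begin{proof}
We build finite descending sequences $\sigma_e$ in $U$, starting from the empty sequence.
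If $(\sigma_e,e)\in E(U,Z)$, search for a witness $\tau$ and put $\sigma_{e+1}=\tau$.
Otherwise, extend $\sigma_e$ by an element of $U$ which is below all of its entries.
Put $f=\bigcup_e\sigma_e$. Then $e\in(Z\oplus f)'$ if and only if $(\sigma_e,e)\in E(U,Z)$.
\end{proof}

\begin{theorem}\label{lower bound}
$\Lim\ast\ATR_2\leq_W\FP(\Sigma^0_2)$.
\end{theorem}
\begin{proof}
Let $((L,A),B)$ be an input, and put $Z=B\oplus L\oplus A$.
Let $\theta(n,a,Y,Z)$ say that either $a$ is the least element of $L$ and $n\in A$, or $a$ is not the least element and $n\in Y'$.

Following Avigad \cite{Avigad} (see also \cite[Theorem 3.6]{SY}), we represent a hierarchy and its complement by two sets $P$ and $N$.
Put $R_a=\{(b,m):b<_La\}$.
In the negation normal forms of $\theta$ and $\lnot\theta$, replace
\[
t\in Y\ \text{ by }\ t\in P\land t\in R_a,\qquad\qquad t\notin Y\ \text{ by }\ t\in N\lor t\notin R_a .
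\]
Call the resulting formulas $\theta^+(n,a,P,N)$ and $\theta^-(n,a,P,N)$.
They are positive in $P\oplus N$, and they depend only on the parts of $P$ and $N$ inside $R_a$.
If $N\cap R_a=R_a\setminus P$, then
\begin{equation}\label{dual rail}
\theta^+(n,a,P,N)\leftrightarrow\theta(n,a,P\cap R_a,Z),\qquad
\theta^-(n,a,P,N)\leftrightarrow\lnot\theta(n,a,P\cap R_a,Z).
\end{equation}
By Lemma \ref{positive theory}, we obtain sets
\[
P=\{(a,n):a\in|L|\land\theta^+(n,a,P,N)\},\qquad N=\{(a,n):a\in|L|\land\theta^-(n,a,P,N)\},
\]
and we can decide every arithmetical statement about $P,N,Z$ which is positive in $P\oplus N$. Put
\[
U_0=\{a\in|L|:\exists n\,((a,n)\in P\cap N)\},\qquad U_1=\{a\in|L|:\exists n\,((a,n)\notin P\cup N)\}.
\]

\begin{claim}
Neither $U_0$ nor $U_1$ has a least element.
\end{claim}
\begin{proof}[Proof of Claim]
Let $a\in|L|$. If no $b<_La$ is in $U_0$, then $N\cap R_a\subseteq R_a\setminus P$. By positivity, both implications from left to right in \eqref{dual rail} still hold. So $\theta^+$ and $\theta^-$ cannot both hold at $(n,a)$, and $a\notin U_0$.
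If no $b<_La$ is in $U_1$, then $N\cap R_a\supseteq R_a\setminus P$. Now both implications from right to left hold, and $a\notin U_1$.
\end{proof}

The conditions $a\in U_0$ and $a\notin U_1$ are positive in $P\oplus N$. Hence so are
\[
U_0\neq\varnothing,\qquad(\sigma,e)\in E(U_0,Z),\qquad U_1=\varnothing,\qquad(\sigma,e)\notin E(U_1,Z),
\]
and we can decide all of these.
If some $U_i$ is nonempty, Lemma \ref{forcing} gives $(Z\oplus f)'$ for a descending sequence $f$ of $L$.
If both are empty, then $N=(|L|\times\omega)\setminus P$, and $P$ is a jump hierarchy of $(L,A)$ by \eqref{dual rail}.
In this case, $t\notin P$ is equivalent to the positive condition $t\in N\lor t\notin|L|\times\omega$. So $e\in(Z\oplus P)'$ is also expressed by a positive condition, and we can compute $(Z\oplus P)'$.
\end{proof}

\section{Pseudo-hierarchies with cuts}

In this section, we introduce a problem $\PH$ which expresses the pseudo-hierarchy method.
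We reduce it to $\ATRcut$, and then reduce both $\MFP(\Bor)$ and $\Lim\ast\ATRhat$ to it.

For a linear order $M$, put $M^*=1+\omega\cdot M$. We code $M^*$ so that its field consists of even numbers and its least element is $0$.

\begin{definition}
A linear order $L$ is \emph{$H$-well-ordered} if every nonempty subset of $|L|$ which is arithmetical in $H$ has a least element.
Let $A$ be a set and $K$ be a linear order. We say $H$ is \emph{adequate} for $(A,K,L)$ if $L$ is an $H$-well-ordered linear order and $H$ is a jump hierarchy of $((K\cdot L)^*,A\oplus K\oplus L)$.
\problem{$\PH$}{A set $A$ and a nonempty well-order $K$.}{A tuple $(L,H,H^{(\omega)},U)$ such that $H$ is adequate for $(A,K,L)$ and $U$ is a cut of $L$.}
\end{definition}

An adequate $H$ uniformly computes $A$, $K$ and $L$.
The proof of the next theorem shows in particular that every input for $\PH$ has an output.

\subsection{Finding a pseudo-hierarchy with a cut}

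\begin{theorem}\label{PH to cut}
$\PH\leq_W\ATRcut$.
\end{theorem}
\begin{proof}
Let $\alpha(A,K,L,H,W)$ say that $W=H^{(\omega)}$ and $H$ is adequate for $(A,K,L)$.
This is an arithmetical condition, because the sets arithmetical in $H$ are those computable from a column of $W$.
By the normal form theorem (see \cite[Lemma V.5.4]{Simpson} and its proof), there is a computable predicate $\rho$ such that
\[
\alpha(A,K,L,H,W)\leftrightarrow\exists g\,\forall n\,\rho(A[n],K[n],L[n],H[n],W[n],g[n]).
\]
Moreover, when $\alpha$ holds, the least Skolem functions give a witness $g$ which is uniformly computable from a fixed finite jump of $W$.

Fix an input $(A,K)$. For any set $L\subseteq\omega$, let $S(L)$ be the tree of those sequences which code a triple $(h,w,s)\in2^m\times2^m\times\omega^m$ entry by entry, such that
\[
\rho(A[n],K[n],L[n],h[n],w[n],s[n])\quad\text{for all }n\leq m.
\]
Whether $\sigma\in S(L)$ depends on $L$ only through $L[|\sigma|]$.
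We may assume that the code of a sequence is at least its length, and that the code of a pair is at least each of its coordinates. Then
\[
z\in L\iff z=(\sigma,\tau)\text{ for some }\sigma,\tau\in S(L)\text{ with }\sigma\leq_{\KB}\tau
\]
defines $L$ by recursion on $z$, since the right-hand side uses only $L[z]$.
This $L$ is uniformly computable from $A\oplus K$, and $L=\KB(S)$ for $S=S(L)$.

A path of $S$ gives sets $H,W$ with $\alpha(A,K,L,H,W)$. By Lemma \ref{cuts and paths}, it also gives a cut of $L$. Thus it suffices to compute a path of $S$.
We apply $\ATRcut$ to
\[
\bigl((K\cdot L)^*+\omega+\omega,\ A\oplus K\oplus L\bigr),
\]
where the two added copies of $\omega$ are coded by odd numbers.

Suppose that we receive a cut $V$. It meets $(K\cdot L)^*$ and omits the least element.
Apart from that element, $(K\cdot L)^*$ consists of one block $\omega\cdot K$ for each $a\in|L|$, and each block is well-ordered.
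So if $V$ meets a block, then it meets a lower block, and hence contains the whole of the former block.
Thus the set of $a$ whose block meets $V$ is a cut of $L$, and we can compute it by testing one point of each block.
Lemma \ref{cuts and paths} gives a path of $S$.

Suppose that we receive a jump hierarchy. Let $H$ be its restriction to $(K\cdot L)^*$.
The columns in the first added copy of $\omega$ uniformly compute $W=H^{(\omega)}$, and those in the second copy uniformly compute all finite jumps of $W$.
So we can decide whether $\alpha(A,K,L,H,W)$ holds.
If it holds, we compute a witness $g$, and $(H,W,g)$ is a path of $S$.
If it fails, then some column of $W$ computes a nonempty subset of $|L|$ with no least element.
Using finitely many jumps of $W$, we find an index of such a set and compute its upward closure. This is a cut of $L$, and Lemma \ref{cuts and paths} again gives a path of $S$.
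\end{proof}

\subsection{Using a pseudo-hierarchy with a cut}

We need two lemmas. The first is a standard effective transfinite recursion.

\begin{lemma}\label{recursion}
For each arithmetical formula $\theta$, there is a Turing functional which, from any $H$ that is adequate for $(A,K,L)$ with $K$ a well-order, computes a $\theta$-hierarchy of $(K\cdot L,A\oplus K\oplus L)$.
\end{lemma}
\begin{proof}
Put $M=K\cdot L$ and $Z=A\oplus K\oplus L$.
The order $M$ is $H$-well-ordered: given a subset, first minimize the coordinate in $L$ and then the coordinate in $K$.

Let $\theta$ be $\Sigma^0_k$. For $a\in|M|$, let $H_{a,j}$ be the column of $H$ at the $j$-th point of the copy of $\omega$ which replaces $a$.
Uniformly in $a$, the set $H_{a,0}$ computes $Z$ and $\langle H_{b,k}\rangle_{b<_Ma}$, and the set $H_{a,k}$ computes $(H_{a,0})^{(k)}$.

For an index $e$, let $Y^e_a$ be the partial function $n\mapsto\Phi_e^{H_{a,k}}(a,n)$.
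Suppose that $Y^e_b$ is the characteristic function of a set for every $b<_Ma$. Then $Z\oplus Y^e_{<a}$ is computable from $H_{a,0}$, with an index computable from $e$ and $a$.
Hence there is a total computable function $F$, depending only on $\theta$, such that under this supposition $Y^{F(e)}_a$ is the characteristic function of $\{n:\theta(n,a,Y^e_{<a},Z)\}$.

By the recursion theorem, take $e$ such that $\Phi_e$ and $\Phi_{F(e)}$ are the same functional.
The set of $a\in|M|$ for which $Y^e_a$ is not a characteristic function is arithmetical in $H$ and has no least element. So it is empty, and $\langle Y^e_a\rangle_a$ is a $\theta$-hierarchy.
\end{proof}

\begin{lemma}\label{meeting}
Let $(L,H,H^{(\omega)},U)$ be an output of $\PH$. Given an arithmetical definition from $H$ of a set $D\subseteq|L|$, we can decide whether $D\cap U=\varnothing$, uniformly in $H^{(\omega)}\oplus U$.
\end{lemma}
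\begin{proof}
Let $V$ be the set of strict upper bounds of $D$ in $L$. Since $U$ is upward closed, $D\cap U=\varnothing$ implies $U\subseteq V$.
Using $H^{(\omega)}$, decide whether $V$ is empty. If so, then $D$ meets $U$.
Otherwise, use $H^{(\omega)}$ to find the least element $v$ of $V$.
If $v\notin U$, then no element below $v$ is in $U$, so $D\cap U=\varnothing$.
If $v\in U$, then $U$ has an element below $v$. So $U\not\subseteq V$, and $D$ meets $U$.
\end{proof}

\begin{theorem}\label{Borel to PH}
$\MFP(\Bor)\leq_W\PH$.
\end{theorem}
\begin{proof}
Let $A$ be a Borel code of a monotone operator $\Gamma$, with underlying tree $B$. Put $K=\KB(B)$, and let $(L,H,H^{(\omega)},U)\in\PH(A,K)$.

We define truth values $v(a,\sigma)$ by recursion along $K\cdot L$. Write
\[
X_a=\{n:v(a,\langle n\rangle)\text{ is true}\},\qquad X_a^-=\bigcup_{b<_La}X_b .
\]
If $\sigma$ is labelled by a literal, let $v(a,\sigma)$ be the value of this literal at $X_a^-$.
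If $\sigma$ is labelled by $\bigwedge$ or $\bigvee$, let $v(a,\sigma)$ be the conjunction or disjunction of the values $v(a,\tau)$ for the children $\tau$ of $\sigma$.
Give the root the value false.
Children precede their parent in $K$, so this is an arithmetical recursion. By Lemma \ref{recursion}, $H$ uniformly computes a solution $v$.
Since $B$ is well-founded, we have $X_a=\Gamma(X_a^-)$ for every $a\in|L|$.

Put $X=\bigcup_{a\in|L|\setminus U}X_a$.
For $n\in\bigcup_aX_a$, let $r(n)$ be the least $a$ with $n\in X_a$. It exists because $L$ is $H$-well-ordered.
Then $n\in X$ if and only if $r(n)$ is defined and $r(n)\notin U$. So $X$ is uniformly computable from $H^{(\omega)}\oplus U$.

If $a\notin U$, then $X_a^-\subseteq X$, and so $X_a\subseteq\Gamma(X)$. Thus $X\subseteq\Gamma(X)$.
If $a\in U$, then $X\subseteq X_a^-$, and so $\Gamma(X)\subseteq X_a$.
Hence, for $n\in\Gamma(X)$, $r(n)$ is defined and is a lower bound of $U$. As $U$ has no least element, $r(n)\notin U$. Thus $\Gamma(X)\subseteq X$.
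\end{proof}

For $\ATRhat$, we have to control the jump of infinitely many outputs at once. We arrange that all outputs which are not supplied arithmetically by $H$ are images of a single descending sequence of $L$.

\begin{theorem}\label{parallel to PH}
$\Lim\ast\ATRhat\leq_W\PH$.
\end{theorem}
\begin{proof}
Let $(\langle(L_i,A_i)\rangle_i,B)$ be an input, and put $A=B\oplus\langle(L_i,A_i)\rangle_i$.
Let $K$ have one point, so that $K\cdot L$ is identified with $L$. Let $(L,H,H^{(\omega)},U)\in\PH(A,K)$.

By one recursion along $L$, we define partial maps $g_i$ from $|L|$ to $|L_i|$ and sets $G_{i,a}$, for all $i$.
Suppose that $g_i(b)$ is defined for all $b<_La$, and that $|L_i|\setminus\{g_i(b):b<_La\}$ has an $L_i$-least element. Then let $g_i(a)$ be this element, and put
\[
G_{i,a}=\begin{cases}A_i&\text{if $a$ is the least element of $L$},\\
\{(g_i(b),x):b<_La\land x\in G_{i,b}\}'&\text{otherwise}.\end{cases}
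\]
If the supposition fails, leave $g_i(a)$ undefined and put $G_{i,a}=\varnothing$.
By Lemma \ref{recursion}, $H$ uniformly computes the graphs of such maps $g_i$ and the sets $G_{i,a}$.

It follows directly from the definition that the domain of $g_i$ is an initial segment of $L$, that $g_i$ is strictly increasing, and that every $c<_{L_i}g_i(a)$ equals $g_i(b)$ for some $b<_La$.
So $g_i$ is an isomorphism between initial segments. Each $i$ falls under exactly one of the following cases.
\begin{enumerate}
\item The map $g_i$ is onto $|L_i|$. Placing $G_{i,a}$ at $g_i(a)$ gives a jump hierarchy of $(L_i,A_i)$.
\item The map $g_i$ is neither onto nor total. Since $L$ is $H$-well-ordered, there is a least $a$ at which $g_i$ is undefined. By the definition at $a$, the complement of the range of $g_i$ has no least element. Repeatedly taking the numerically first lower element of this complement gives a descending sequence of $L_i$.
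\item The map $g_i$ is total but not onto. Then $g_i\circ f$ is a descending sequence of $L_i$ for every descending sequence $f$ of $L$.
\end{enumerate}
Let $Z$ code $A$, the graphs of the $g_i$, the case of each $i$, and the outputs described in cases 1 and 2.
Then $Z$ has a fixed arithmetical definition from $H$.
For any descending sequence $f$ of $L$, the set $Z\oplus f$ uniformly computes an output $Y_f$ of $\ATRhat(\langle(L_i,A_i)\rangle_i)$. Hence $(Z\oplus f)'$ uniformly computes $(A\oplus Y_f)'$.

By Lemma \ref{forcing}, it remains to compute $E(U,Z)$.
Let $D_{\sigma,e}$ be the set of last entries of those finite descending sequences $\tau$ of $L$ which properly extend $\sigma$ and satisfy $\Phi_e^{Z\oplus\tau}(e)\conv$.
This set is arithmetical in $H$, uniformly in $\sigma$ and $e$.
A nonempty finite descending sequence lies in $U$ exactly when its last entry does. So $(\sigma,e)\in E(U,Z)$ if and only if $D_{\sigma,e}$ meets $U$, and Lemma \ref{meeting} decides this.
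\end{proof}

\subsection{The degree of the fixed point theorem}

\begin{theorem}\label{main}
For every $k\geq2$, the following problems are Weihrauch equivalent:
\[
\FP(\Sigma^0_k),\quad\MFP(\Sigma^0_k),\quad\MFP(\Bor),\quad\PH,\quad\ATRcut,\quad\Lim\ast\ATR_2,\quad\Lim\ast\ATRhat .
\]
In particular, all of them are arithmetically Weihrauch equivalent to $\ATR_2$.
\end{theorem}
\begin{proof}
Theorem \ref{Borel to PH}, Theorem \ref{PH to cut}, \eqref{cut to lim} and Theorem \ref{lower bound} give
\[
\MFP(\Bor)\leq_W\PH\leq_W\ATRcut\leq_W\Lim\ast\ATR_2\leq_W\FP(\Sigma^0_2),
\]
and \eqref{trivial chain} closes the cycle.
By Theorem \ref{parallel to PH}, we also have $\Lim\ast\ATR_2\leq_W\Lim\ast\ATRhat\leq_W\PH$.
\end{proof}

\begin{remark}
The range of operators in Theorem \ref{main} cannot be extended to the next class at either end.
The least fixed point of a positive $\Sigma^0_1$ operator is uniformly computably enumerable in the parameter, so $\FP(\Sigma^0_1)\equiv_W\Lim$ (compare \cite[Section 7]{SY}).
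The constant operators whose values are Kleene's $\mathcal{O}$ and its complement are monotone, and they are $\Pi^1_1$ and $\Sigma^1_1$ respectively. By the Gandy basis theorem \cite[Chapter III]{Sacks}, every computable input for $\FP(\Sigma^0_2)$ has an output which does not compute $\mathcal{O}$.
\end{remark}

\section{Parallel products}

In the previous section, we saw that all parallel products of $\ATR_2$ become equivalent after one jump. We now show that without the jump they are pairwise different, and that none of them reaches $\FP(\Sigma^0_2)$.

\subsection{The infinite product}

\begin{lemma}\label{universal}
There is an operator $\Gamma_{\mathrm u}$, given by a computable input for $\FP(\Sigma^0_2)$, with the following property.
If $\P\leq_W\FP(\Sigma^0_2)$ and $X$ is a hyperarithmetical input for $\P$, then every fixed point of $\Gamma_{\mathrm u}$ computes an element of $\P(X)$.
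\end{lemma}
\begin{proof}
Let $\langle\Gamma_e\rangle_e$ list effectively the operators defined by positive arithmetical formulas without set parameters.
The monotone operator $\langle X_e\rangle_e\mapsto\langle\Gamma_e(X_e)\rangle_e$ has a computable Borel code.
Let $\Gamma_{\mathrm u}$ be given by the image of this code under the reduction $\MFP(\Bor)\leq_W\FP(\Sigma^0_2)$.

Let $F$ be a fixed point of $\Gamma_{\mathrm u}$. Then $F$ computes a fixed point of each $\Gamma_e$.
A computable parameter can be replaced by its arithmetical definition, so $F$ computes an output for every computable input for $\FP(\Sigma^0_2)$.
By the same reduction, $F$ computes a fixed point of every monotone operator with a computable Borel code.

By (H3), these operators include the constant operators with hyperarithmetical values. They also include the positive arithmetical operators with a hyperarithmetical parameter, since we can substitute the codes from (H3) for the literals about the parameter.
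Now let $\P\leq_W\FP(\Sigma^0_2)$ via $\Phi,\Psi$. Then $F$ computes both $X$ and some $Y\in\FP(\Sigma^0_2)(\Phi(X))$. Hence it computes $\Psi(X,Y)$.
\end{proof}

Recall that $G$ has \emph{PA degree} over $Z$ if it computes a function $d:\omega\to2$ such that $d(e)\neq\Phi_e^Z(e)$ whenever $\Phi_e^Z(e)\conv$.
By the low basis theorem \cite{JS}, for every $Z$ there is such a $G$ with $(Z\oplus G)'\leq_TZ'$.

\begin{theorem}\label{separation}
Let $X$ be any hyperarithmetical input for $\ATRhat$.
Then there are an output $Y\in\ATRhat(X)$ and a set $G$ of PA degree over $X\oplus Y$ such that $X\oplus Y\oplus G$ computes no fixed point of $\Gamma_{\mathrm u}$.
In particular, $\FP(\Sigma^0_2)\not\leq_c\ATRhat$, and hence $\FP(\Sigma^0_2)\not\leq_W\ATRhat$.
\end{theorem}
\begin{proof}
Take a computable well-order $W$ with $X\leq_TJ_W$, and put
\[
\mathcal{C}=\{J_W\oplus X\oplus Y\oplus G:\ Y\in\ATRhat(X)\text{ and $G$ has PA degree over }J_W\oplus X\oplus Y\}.
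\]
This class is nonempty. It is arithmetical without parameters, because $J_W$ is the unique solution of an arithmetical condition and $X$ is computed from $J_W$ by a fixed index.
By Corollary \ref{steel}, some member $J_W\oplus X\oplus Y\oplus G$ of $\mathcal{C}$ computes the jump of no member of $\mathcal{C}$.

Suppose that this member computes a fixed point of $\Gamma_{\mathrm u}$.
By Theorem \ref{main}, Lemma \ref{universal} applies to $\Lim\ast\ATRhat$ and its input $(X,J_W)$.
So this member computes $(J_W\oplus X\oplus Y_1)'$ for some $Y_1\in\ATRhat(X)$.
By the low basis theorem, it then computes $(J_W\oplus X\oplus Y_1\oplus G_1)'$ for some $G_1$ of PA degree over $J_W\oplus X\oplus Y_1$.
This is the jump of a member of $\mathcal{C}$, a contradiction. Thus $Y$ and $G$ are as required.

The last assertion follows because $\Gamma_{\mathrm u}$ is given by a computable input.
\end{proof}

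\subsection{Finite products}

The proof of $(\ATR_2)^2\not\leq_W\ATR_2$ in \cite{SY} rests on an argument of Goh, Pauly and Valenti \cite{GPV}, which shows that descending sequences carry little information.
We need a form of this phenomenon which can be iterated.

\begin{lemma}\label{cone avoidance}
Let $K$ be a computable ill-founded linear order with no hyperarithmetical descending sequence.
If $C\not\leq_TZ$, then $K$ has a descending sequence $f$ such that $C\not\leq_TZ\oplus f$.
\end{lemma}
\begin{proof}
For $R\subseteq|K|$, write $R_{<b}$ and $R_{>b}$ for the parts of $R$ strictly below and strictly above $b$.

\begin{claim}
If $R\subseteq|K|$ is computable and ill-founded, then $R_{<b}$ and $R_{>b}$ are both ill-founded for some $b\in R$.
\end{claim}
\begin{proof}[Proof of Claim]
For each $b\in R$, at least one of the two parts is ill-founded. So if the claim fails, then
\[
\{b\in R:R_{<b}\text{ is ill-founded}\}=\{b\in R:R_{>b}\text{ is well-founded}\}.
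\]
This set is then $\Delta^1_1$. It is nonempty and has no least element, so it computes a descending sequence of $K$. By (H1), this contradicts the assumption on $K$.
\end{proof}

A \emph{condition} is a pair $(\sigma,R)$, where $\sigma$ is a finite descending sequence and $R\subseteq|K|$ is a computable ill-founded set lying below all entries of $\sigma$.
We start with the empty sequence and $R=|K|$.
At step $e$, let $(\sigma,R)$ be the current condition and take $b$ as in the claim.
\begin{enumerate}
\item Suppose that $\Phi_e^{Z\oplus(\sigma\cat\tau)}(x)\conv\neq C(x)$ for some $x$ and some finite descending sequence $\tau$ in $R_{>b}$. We pass to $(\sigma\cat\tau\cat\langle b\rangle,R_{<b})$.
\item Otherwise, let $c$ be the first term of a descending sequence in $R_{>b}$. We pass to $(\sigma\cat\langle c\rangle,(R_{>b})_{<c})$.
\end{enumerate}
Let $f$ be the union of the finite sequences so obtained.
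In case 1, $\Phi_e^{Z\oplus f}\neq C$.
In case 2, all entries of $f$ after $\sigma$ lie in $R_{>b}$. If $\Phi_e^{Z\oplus f}$ were total, then $Z$ could compute $C(x)$ by searching for a finite descending $\tau$ in $R_{>b}$ with $\Phi_e^{Z\oplus(\sigma\cat\tau)}(x)\conv$. So $\Phi_e^{Z\oplus f}$ is not total.
\end{proof}

\begin{theorem}\label{finite products}
$(\ATR_2)^{n+1}\not\leq_W(\ATR_2)^n$ for every $n\geq1$.
\end{theorem}
\begin{proof}
Suppose that $\Phi,\Psi$ give such a reduction.
We construct a computable input whose $m$-th component defeats the reduction if exactly $m$ of the $n$ inputs produced by $\Phi$ have hyperarithmetical outputs.

Let $\langle W_a\rangle_a$ list the Kleene--Brouwer orders of the primitive recursive trees. These are uniformly computable linear orders, and the types of the well-ordered ones are cofinal in $\omega_1^{\mathrm{CK}}$.
For $m<n$, let $Q(e,m,a)$ be the conjunction of the following conditions.
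\begin{itemize}
\item $\Phi_e^{\varnothing}$ is a set, and $\Phi$ maps it to an input $\langle(K_j,A_j)\rangle_{j<n}$ for $(\ATR_2)^n$.
\item $W_a$ is a well-order.
\item Every jump hierarchy of $(W_a,\varnothing)$ computes an element of $\ATR_2(K_j,A_j)$ for at least $m$ values of $j$.
\end{itemize}
The predicate $Q$ is $\Pi^1_1$. Therefore the sets
\[
S_{e,m}=\{a:\forall b\,(Q(e,m,b)\to W_a\text{ embeds into }W_b)\}
\]
are uniformly $\Sigma^1_1$.
Take uniformly computable trees $R_{e,m,a}$ such that $a\in S_{e,m}$ if and only if $R_{e,m,a}$ has a path.
Let $T_{e,m}$ be the tree whose subtree above $\langle a\rangle$ consists of the pairs $(\rho,\tau)$ of sequences of equal length such that $\rho\in R_{e,m,a}$ and $\tau$ is descending in $W_a$.
Put $L_{e,m}=\KB(T_{e,m})+\omega$. For all $e$ and $m$, this is a computable linear order, uniformly in $e$ and $m$.

\begin{claim}
If $Q(e,m,b)$ holds for some $b$, then $L_{e,m}$ is a well-order, and there is an $a$ such that $Q(e,m,a)$ holds and $(J_{W_a})'\leq_TJ_{L_{e,m}}$.
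\end{claim}
\begin{proof}[Proof of Claim]
For every $a\in S_{e,m}$, the order $W_a$ embeds into the well-order $W_b$. So $T_{e,m}$ has no path, and $L_{e,m}$ is a well-order.
Among the $a$ with $Q(e,m,a)$, take one for which $\otp(W_a)$ is least. Then $a\in S_{e,m}$.
A path of $R_{e,m,a}$ yields an embedding of the tree of finite descending sequences of $W_a$ into $T_{e,m}$.
Hence the rank of $T_{e,m}$ is at least $\otp(W_a)$, and so is the type of $\KB(T_{e,m})$. Now apply (H2).
\end{proof}

By the recursion theorem, take $e$ such that $\Phi_e^{\varnothing}$ is the input
\[
X=\bigl\langle(L_{e,0},\varnothing),\dots,(L_{e,n-1},\varnothing),(L_{\mathrm H},\varnothing)\bigr\rangle
\]
for $(\ATR_2)^{n+1}$. Write $\Phi(X)=\langle(K_j,A_j)\rangle_{j<n}$.
Let $I$ be the set of $j<n$ such that $\ATR_2(K_j,A_j)$ has a hyperarithmetical element, and put $m=|I|$.
If $m=n$, then $\Psi$ yields a hyperarithmetical element of $\ATR_2(L_{\mathrm H},\varnothing)$, which is impossible. So $m<n$.

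By (H1) and (H2), $Q(e,m,b)$ holds for some $b$. Take $a$ as in the claim and put $Z=J_{W_a}$.
The hyperarithmetical set $Z$ computes outputs for at least $m$ values of $j$. These values lie in $I$, so $Z$ computes an output for every $j\in I$.
For $j\notin I$, the order $K_j$ has no hyperarithmetical descending sequence. It is ill-founded, since otherwise the jump hierarchy of $(K_j,A_j)$ would be hyperarithmetical.
Applying Lemma \ref{cone avoidance} once for each $j\notin I$, we obtain descending sequences $f_j$ of $K_j$ such that
\[
Z'\not\leq_TZ\oplus\bigoplus_{j\notin I}f_j .
\]
The set on the right computes an element of $(\ATR_2)^n(\Phi(X))$. Through $\Psi$, it computes an element of $\ATR_2(L_{e,m},\varnothing)$.
By the claim, this element is $J_{L_{e,m}}$, and it computes $Z'$. This is a contradiction.
\end{proof}

\begin{corollary}\label{chain}
For every $n\geq1$,
\[
(\ATR_2)^n<_W(\ATR_2)^{n+1}<_W\ATRhat<_W\FP(\Sigma^0_2).
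\]
\end{corollary}
\begin{proof}
The first two reductions are trivial, and the third follows from Theorem \ref{main}. They are strict by Theorems \ref{finite products} and \ref{separation}.
\end{proof}

\section{Omega-model reflection}

In this section, we answer (Q4). We recall the following definition from \cite{SY}.
\problem{$\P^{\rfn}$}{A set $X$.}{A tuple $(\langle M_i\rangle_i,f,g,e)$ such that $\mathcal{M}=\{M_i:i\in\omega\}$ is closed downwards under $\leq_T$, $M_{f(i)}=(M_i)'$, $M_{g(i,j)}=M_i\oplus M_j$, $M_e=X$, and every input for $\P$ in $\mathcal{M}$ has an output in $\mathcal{M}$.}

Suzuki and Yokoyama proved $\P^{\rfn}\not\leq^a_W\P$ when both the domain and the output condition of $\P$ are arithmetical \cite[Theorem 4.12]{SY}. No assumption on the domain is needed.

\begin{theorem}\label{reflection}
Let $\P$ be a problem with an arbitrary domain. Suppose that there is an arithmetical formula $\eta$ such that $\P(X)=\{Y:\eta(X,Y)\}$ for every input $X$. Then $\P^{\rfn}\not\leq^a_W\P$.
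\end{theorem}
\begin{proof}
Suppose that $\Phi,\Psi$ give an arithmetical reduction.
Then $X=\Phi(\varnothing)$ is an arithmetical input for $\P$, and there is a $k$ such that $\Psi(\varnothing,Y)\leq_TY^{(k)}$ for all $Y\in\P(X)$.
Since $Y$ is uniformly computable from $Y^{(k)}$, the nonempty class $\mathcal{C}=\{Y^{(k)}:\eta(X,Y)\}$ is arithmetical.

Let $Y\in\P(X)$. The model given by $\Psi(\varnothing,Y)$ contains every arithmetical set, and in particular $X$.
So it contains some $Z\in\P(X)$, and also $Z^{(k+1)}$. Hence $(Z^{(k)})'\leq_TY^{(k)}$.
Thus every member of $\mathcal{C}$ computes the jump of a member of $\mathcal{C}$, contrary to Corollary \ref{steel}.
\end{proof}

\section{Questions}

In Section 5, we separated two parallelizable problems, $\ATRhat$ and $\FP(\Sigma^0_2)$, both of which are arithmetically equivalent to $\ATR_2$.
K\"onig's duality theorem $\mathsf{KDT}$ is also parallelizable and arithmetically equivalent to $\ATR_2$ \cite{Goh}.

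\begin{question}
Is $\mathsf{KDT}$ Weihrauch equivalent to $\ATRhat$ or to $\FP(\Sigma^0_2)$?
\end{question}

Unlike Theorem \ref{separation}, the proof of Theorem \ref{finite products} uses the uniformity of the reduction.

\begin{question}
Is there an $n$ such that $(\ATR_2)^{n+1}\leq_c(\ATR_2)^n$?
\end{question}

\end{document}
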